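\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Jst}{J_{\mathrm{st}}}
\newcommand{\rs}{\mu_{\mathrm{RS}}}
\newcommand{\disk}{\mathrm{disk}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vr}{\varphi}
\DeclareMathOperator{\ind}{ind}

\begin{document}

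\title{Elliptic Reeb orbits from holomorphic spheres in the fiber class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abreu and Macarini proved that, on a large class of Boothby--Wang manifolds, a contact form with a finite cyclic symmetry has a symmetric closed Reeb orbit, which can be taken elliptic if the symmetry is non-trivial and the form is dynamically convex. We give a short proof that uses no contact homology, no gluing and no holomorphic buildings. The orbit is an asymptote of a single limit of holomorphic spheres in a $\CP^1$-bundle. Two topological hypotheses of the original theorem turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed connected manifold $M^{2n+1}$, $n\geq1$, with a co-oriented contact structure $\xi$. All contact forms below induce the given co-orientation. A closed Reeb orbit, not necessarily simple, is \emph{elliptic} when the spectrum of its linearized return map lies on the unit circle.

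On a convex hypersurface in $\R^{2n+2}$, elliptic orbits were found by Ekeland \cite{Eke} under a pinching condition and by Dell'Antonio, D'Onofrio and Ekeland \cite{DDE} under antipodal symmetry. Abreu and Macarini \cite{AM} extended both results to Boothby--Wang manifolds, with convexity replaced by an index condition modeled on the dynamical convexity of \cite{HWZ}. Their proof perturbs the connection form with a Morse function and computes the contact homology of the perturbation. It then shows that a count of holomorphic cylinders is invariant, which takes an analysis of holomorphic buildings and, in one case, gluing. Neck-stretching produces an orbit, and the Bott--Long theory of splitting numbers shows that it is elliptic. Related orbits have since been found with filtered symplectic homology \cite{GS}, the symplectic homology of orbifolds \cite{ALM} and linearized contact homology \cite{Xie}.

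The purpose of this paper is to prove the theorem of \cite{AM} without any homology theory of this kind. We leave the connection form unperturbed and close up the symplectization to a $\CP^1$-bundle by adding two sections. This has three advantages.
\begin{itemize}
\item Every curve for which we need transversality meets a section exactly once, so it is simple.
\item Spheres in the fiber class degenerate only in codimension two. Those through a generic point therefore persist along a generic path of almost complex structures, and nothing has to be glued.
\item When the neck is stretched, only the limit through the chosen point matters. An integrality property of areas shows that none of its punctures is removable, so the rest of the building is never needed.
\end{itemize}
Ellipticity then reduces to the inequality $\lfloor k\theta\rfloor\leq k-1$ for $0<\theta<1$.

The passage to the quotient, and the division of the proof into an existence theorem and a statement about symplectic paths, come from \cite{AM}. So does the plan of reading off the index from one simple curve. Continuing spheres through a point is Gromov's method \cite{Gro}. Closed holomorphic curves were used to find closed characteristics by Hofer and Viterbo \cite{HV} and, with neck-stretching, by Chen \cite{Chen}. The closest precedent is the work of McLean \cite{McL}, who obtains Reeb orbits of low index on links of singularities by stretching spheres in a partial compactification of a resolution. Here we must also control the free homotopy class of the orbit, and we do so with classical transversality alone.

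The analytic results that we quote are stated in Section \ref{sec:facts}. The one with no counterpart in \cite{AM} is the dimension formula for simple spheres with prescribed tangencies to a hypersurface \cite{CM}. No result of \cite{AM} is used.

\section{Statement of the results}

Assume from now on that $(M,\xi)$ is \emph{Boothby--Wang}: $\xi=\ker\beta$, where the Reeb flow of $\beta$ is a free action of $S^1=\R/\Z$. Let $\pi\colon M\to N$ be the quotient map. Then $d\beta=\pi^*\om$ for a symplectic form $\om$ with integer periods. We always suppose that
\[
c_1(TN)=\lambda[\om]\quad\text{in }H^2(N;\R)\text{ for some }\lambda\in\R.
\]
Let $\vr$ be a fiber of $\pi$, traversed once, and $a$ its free homotopy class. We work under one of two hypotheses:
\begin{itemize}
\item[(H1)] $a=0$ and $\lambda>1$;
\item[(H2)] $\om|_{\pi_2(N)}=0$.
\end{itemize}
Write $\mu^-$ and $\mu^+$ for the lower and upper semicontinuous extensions of the Conley--Zehnder index, and $\rs$ for the Robbin--Salamon index. Call a contact form for $\xi$ \emph{dynamically convex} if each of its closed orbits $\ga$ in the class $a$ satisfies
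\begin{equation}\label{eq:dc}
\mu^-(\ga)\geq\rs(\vr)-n\ \text{ under (H1)},\qquad
\mu^+(\ga)\leq\rs(\vr)+n\ \text{ under (H2)}.
\end{equation}

\begin{thmA}
Assume (H1) or (H2). Let $\alpha$ be a contact form for $\xi$ that is invariant under a finite subgroup $G\subset S^1$. Then $\alpha$ has a closed orbit $\tilde\ga$ in the class $a$ whose image is $G$-invariant. If $G$ is non-trivial and $\alpha$ is dynamically convex, then $\tilde\ga$ can be chosen to be elliptic and to give equality in \eqref{eq:dc}.
\end{thmA}

The symmetry can be traded for a bound on an iterate.

\begin{thmB}
Assume (H1) or (H2). Let $\alpha$ be a dynamically convex contact form for $\xi$ and $k\geq2$ an integer. Suppose that each closed orbit $\ga$ in the class $a$ satisfies $\mu^-(\ga^k)\geq k\rs(\vr)-n$ under (H1), or $\mu^+(\ga^k)\leq k\rs(\vr)+n$ under (H2). Then $\alpha$ has an elliptic closed orbit in the class $a$ that gives equality in \eqref{eq:dc}.
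\end{thmB}

\begin{remark}
These statements contain Theorems A and B of \cite{AM}. There, (H1) also asks for a Morse function on $N$ with only even indices, and (H2) also asks that $\pi_1(N)$ be torsion free.
\end{remark}

\noindent{\bf Organization of the paper.} Section \ref{sec:CZ} fixes the conventions on indices. Section \ref{sec:curves} describes the $\CP^1$-bundle and recalls the facts about holomorphic curves. The theorems are proved in Section \ref{sec:proof}.

\section{The Conley--Zehnder index}\label{sec:CZ}

\subsection{Symplectic paths}
Let $\Ga\colon[0,1]\to\mathrm{Sp}(2n)$ start at the identity. If $1$ is not an eigenvalue of $\Ga(1)$, we denote by $\mu(\Ga)$ its Conley--Zehnder index \cite{SZ,Lon}. It is invariant under conjugation and under homotopies with fixed ends, and additive under direct sums. Multiplication by a loop adds twice the Maslov index of the loop. The path $e^{2\pi i\theta t}$ in $\mathrm{Sp}(2)$, with $\theta\notin\Z$, has index $2\lfloor\theta\rfloor+1$. If $\Ga(1)$ has no eigenvalue on the unit circle, then $\mu(\Ga^k)=k\mu(\Ga)$.

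For an arbitrary path, $\mu^-(\Ga)$ and $\mu^+(\Ga)$ are the lower and upper limits of $\mu(\Ga')$ as non-degenerate paths $\Ga'$ tend to $\Ga$. One has $\mu^+(\Ga)=-\mu^-(\Ga^{-1})$.

\subsection{Closed orbits}\label{sec:orbits}
Since $\xi\cong\pi^*TN$, a frame of $T_qN$ trivializes $\xi$ along the fiber over $q$. Extending over a homotopy, we get the \emph{fiber trivialization} along any loop in the class $a$. Its homotopy class is well defined because $c_1(\xi)=\lambda[d\beta]$ vanishes over $\R$.

The statements of Theorems A and B do not depend on the trivialization chosen along $\vr$, provided that iterates carry the iterated trivialization. We use the fiber trivialization, so that $\rs(\vr)=0$.

The index of a contractible orbit can also be computed with a spanning disk, and we mark this by a subscript. If $a=0$, a disk spanning $\vr$ projects to a sphere of $\om$-area $1$, hence of Chern number $\lambda$. In that case
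\begin{equation}\label{eq:disk}
\mu^\pm_\disk(\ga)=\mu^\pm(\ga)+2\lambda.
\end{equation}

Suppose that non-degenerate forms $\alpha_i$ converge to $\alpha$ in $C^\infty$ and have closed orbits $\ga_i$ of bounded period. By the Arzel\`a--Ascoli theorem, a subsequence converges to a closed orbit $\ga$ of $\alpha$. For large $i$ in this subsequence, $\ga_i$ is homotopic to $\ga$ and, in corresponding trivializations,
\begin{equation}\label{eq:semi}
\mu^-(\ga)\leq\mu(\ga_i)\leq\mu^+(\ga).
\end{equation}

\section{Holomorphic curves in the compactified symplectization}\label{sec:curves}

In this section $\alpha=f\beta$ is a non-degenerate contact form with $c<f<1$ for some constant $c>0$.

\subsection{The $\CP^1$-bundle}
Let $P=M\times_{S^1}\CP^1$, where $(t\cdot x,z)\sim(x,e^{2\pi it}z)$. We write $\pi$ also for its projection to $N$. Denote by $F\in H_2(P;\Z)$ the class of a fiber and by $N_0$, $N_\infty$ the sections $z=0$, $z=\infty$. The function $r=(c+|z|^2)/(1+|z|^2)$ identifies
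\[
W:=P\setminus(N_0\cup N_\infty)\quad\text{with}\quad(c,1)\times M.
\]
Put $\eta=r\beta$. Then $d\eta$ extends to a symplectic form $\Om$ on $P$; this is a symplectic cut \cite{Ler}. In the splitting $TP=\pi^*TN\oplus\ker d\pi$ given by the connection, $\Om$ is the sum of $r\pi^*\om$ and the Fubini--Study form of area $1-c$.

Let $S$ be a compact oriented surface mapped to $P$ with boundary in $W$. A small meridian of $N_0$ has $\eta$-integral close to $c$, and one of $N_\infty$ has $\eta$-integral close to $-1$. Stokes' theorem therefore gives
\begin{equation}\label{eq:area}
\int_S\Om=\int_{\partial S}\eta+S\cdot N_\infty-c\,S\cdot N_0.
\end{equation}
For $B\in H_2(P;\Z)$ we also have
\begin{align}
\om(\pi_*B)&=B\cdot N_\infty-B\cdot N_0,\label{eq:base}\\
\langle c_1(TP),B\rangle&=c_1(\pi_*B)+B\cdot N_\infty+B\cdot N_0,\label{eq:c1}
\end{align}
where $c_1(A)$ stands for $\langle c_1(TN),A\rangle$. The first identity is Stokes' theorem for $\beta$. The second holds because the section $z\partial_z$ of $\ker d\pi$ has simple zeros along $N_0$ and $N_\infty$.

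Choose an $\om$-compatible almost complex structure on $N$. Together with the complex structure of the fibers, it defines an $\Om$-compatible structure $\Jst$ on $P$. For $\Jst$, the map $\pi$ is holomorphic and both sections are complex hypersurfaces.

\subsection{Stretching the neck}
With $s=\log(r/f)$ we have $\eta=e^s\alpha$. Fix $0<\delta<\log2$ so small that the collar $C=[-\delta,\delta]\times M$, in the coordinate $s$, lies in $W$. Let $K$ be a closed tubular neighborhood of $N_0\cup N_\infty$ disjoint from $C$, and put $U=P\setminus(K\cup C)$. Every path from a section to $C$, and so every path from one section to the other, crosses $U$.

On $C$ fix an $s$-invariant compatible almost complex structure that preserves $\xi$ and sends $\partial_s$ to the Reeb field $R_\alpha$. Let $\J$ be the space of its $\Om$-compatible extensions to $P$ that equal $\Jst$ on $K$.

Take a non-zero bump function $\chi\geq0$ supported in $(-\delta/2,\delta/2)$. For $J\in\J$ and an integer $k\geq1$, define a compatible structure $J_k$ by
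\[
J_k\partial_s=(1+k\chi(s))R_\alpha\ \text{ and }\ J_k|_\xi=J|_\xi\ \text{ on }C,\qquad J_k=J\ \text{ elsewhere}.
\]
In a coordinate $t$ with $dt=(1+k\chi)\,ds$, the collar is a long piece of the cylinder $\R\times M$ with its translation invariant structure. Fix a metric $g$ on $P$ of the form $ds^2+g_M$ on $C$. Replacing $ds^2$ by $dt^2$ gives metrics $g_k\geq g$.

As $k\to\infty$, the pointed limits of $(P,J_k,g_k)$ are $\R\times M$ and two manifolds $X_\infty\supset N_\infty$ and $X_0\supset N_0$. These are the components of $P\setminus C$, completed by a negative and a positive cylindrical end respectively.

\subsection{Standard facts}\label{sec:facts}
We use Gromov's compactness theorem for spheres \cite[Chapter 5]{MS}, the monotonicity lemma \cite{Gro}, and the following four results.

\smallskip\noindent{\bf (F1) Intersections} \cite[Proposition 7.1]{CM}. A connected holomorphic curve that is not contained in a given section meets it at isolated points. Each has positive multiplicity, equal to one exactly when it is transverse. In particular, intersections persist under $C^0$-small perturbations.

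A non-constant closed or punctured holomorphic sphere of finite energy covers a simple one, whose injective points are dense \cite{MS,Wen}. It is therefore simple if it meets a section once, counted with multiplicity.

\smallskip\noindent{\bf (F2) Spheres} \cite[Section 6, Proposition 6.9]{CM}. Start with a compatible structure equal to $\Jst$ on $K$, and allow it to vary in an open set $V\subset P\setminus K$. Consider the unparametrized simple spheres in a class $B$ that pass through $V$ and have $l\geq0$ distinct marked points at which they meet $N_0$ with multiplicities at least $m_1,\dots,m_l$. For a residual set of structures, this space is regular, that is, cut out transversally. Its dimension is
\[
2n-4+2\langle c_1(TP),B\rangle-2\sum_{j=1}^l(m_j-1).
\]
As usual, the Sard--Smale theorem applied to the same universal moduli space gives the version for paths \cite[Chapter 3]{MS}. Over a generic path with regular endpoints, the parametrized space is a manifold of one more dimension, whose boundary consists of the spaces at the endpoints.

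\smallskip\noindent{\bf (F3) Punctures} \cite{Hof}; see also \cite[Sections 5 and 6]{BEHWZ}. A holomorphic punctured disk of finite Hofer energy in $X_0$, $X_\infty$ or $\R\times M$ either extends over the puncture, or goes out along an end and is asymptotic there to a closed orbit of $\alpha$. In the second case, the boundary of a small disk around the puncture follows the Reeb direction at a negative end and the opposite direction at a positive end.

\smallskip\noindent{\bf (F4) Punctured spheres} \cite{Dra,Wen}. For a residual set of $J\in\J$, the simple finite energy punctured spheres $v$ in $X=X_0$ or $X_\infty$ that pass through $U$ form countably many manifolds. The dimension at $v$ is
\[
\ind(v)=(n-2)(2-\#\{\text{punctures}\})+2c_1^\Phi(v^*TX)+\sum_{\text{positive}}\mu^\Phi(\ga)-\sum_{\text{negative}}\mu^\Phi(\ga).
\]
The sums run over the asymptotic orbits, and $\Phi$ is any trivialization of $\xi$ along them. The relative Chern number is taken with respect to $\Phi$ and the frame $(\partial_t,R_\alpha)$.

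\subsection{Bubbling}
Let $u_k$ be $J_k$-holomorphic spheres in the class $F$. Let $\phi(s)$ be non-decreasing and equal to $e^s$ near $s=\pm\delta$. Replacing $\Om$ by $d(\phi\alpha)$ on $C$ gives a form that is non-negative on $J_k$-complex lines and still has integral $1-c$ over $u_k$. Hence every local limit of reparametrizations of the $u_k$ has finite Hofer energy. The next lemma is Hofer's bubbling argument \cite{Hof}; compare \cite[Section 5]{BEHWZ}.

\begin{lemma}\label{lem:bubble}
There is $\hbar\in(0,1-c)$ with the following property. If $z_k\to z$ and $|du_k(z_k)|_{g_k}\to\infty$, then $\liminf\int_Ou_k^*\Om\geq\hbar$ for every neighborhood $O$ of $z$.
\end{lemma}

\begin{proof}
From any subsequence, rescaling near $z_k$ produces a non-constant finite energy plane in $X_0$, $X_\infty$ or $\R\times M$. By (F3), it is proper or extends to a sphere. If it meets $P\setminus C$, monotonicity bounds its $\Om$-area from below in a ball of fixed radius on which $J_k=J$. Otherwise it is a plane in $\R\times M$, where closed holomorphic spheres are constant. It is then asymptotic to a closed orbit, and its $d\alpha$-area is at least the least period of $R_\alpha$. This suffices, since $\Om\geq e^{-\delta}d\alpha$ on complex lines in $C$.
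\end{proof}

\section{Proof of Theorems A and B}\label{sec:proof}

Both theorems follow from the next two statements. In the first one, (H1) and (H2) are not assumed.

\begin{theorem}\label{thm:orbit}
Let $\alpha$ be any contact form for $\xi$.
\begin{itemize}
\item[(i)] Suppose that $c_1(A)\geq2$ for all $A\in\pi_2(N)$ with $\om(A)>0$. Then $\alpha$ has a closed orbit $\ga$ in the class $a$. If all contractible closed orbits of $\alpha$ have $\mu^-_\disk\geq2-n$, then $\ga$ can be chosen with $\mu^-(\ga)\leq-n$.
\item[(ii)] Suppose that $\om|_{\pi_2(N)}=0$. Then $\alpha$ has a closed orbit $\ga$ in the class $a$ with $\mu^+(\ga)\geq n$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:linear}
Let $\Ga$ be a path in $\mathrm{Sp}(2n)$ starting at the identity. Let $h$ be the number of eigenvalues of $\Ga(1)$ of modulus greater than one, counted with multiplicity. For every integer $k\geq2$,
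\begin{align*}
\mu^-(\Ga^k)+n&\leq k\big(\mu^-(\Ga)+n\big)-(k-1)h,\\
\mu^+(\Ga^k)-n&\geq k\big(\mu^+(\Ga)-n\big)+(k-1)h.
\end{align*}
\end{theorem}

\begin{proof}[Proof of Theorems A and B]
Let $m=|G|$. The quotient $M/G$ is Boothby--Wang over $(N,m\om)$, and $\alpha$ descends to a contact form $\bar\alpha$ on it. Under (H1), $\om(A)>0$ implies $c_1(A)>\om(A)\geq1$, so case (i) of Theorem \ref{thm:orbit} applies to $M/G$. Under (H2), case (ii) applies.

Suppose that (H1) holds and $\alpha$ is dynamically convex. A contractible orbit of $\bar\alpha$ lifts, with its spanning disk, to one of $\alpha$. By \eqref{eq:dc} and \eqref{eq:disk}, it has $\mu^-_\disk\geq2\lambda-n>2-n$. So the additional hypothesis of case (i) holds as well.

Let $\ga$ be the orbit of $\bar\alpha$ given by Theorem \ref{thm:orbit}, and $\Ga$ its linearized flow in the fiber trivialization. A homotopy from a fiber of $M/G$ to $\ga$ lifts to a map $H\colon[0,1]\times\R\to M$ with $H(\tau,t+1)=\frac1m\cdot H(\tau,t)$. On $[0,1]\times\R/m\Z$, this is a homotopy from a fiber of $M$ to a closed orbit $\tilde\ga$ of $\alpha$ with $G$-invariant image. This proves the first assertion of Theorem A.

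The linearized flow of $\tilde\ga$ in the fiber trivialization is $\Ga^m$. If $m\geq2$ and $\alpha$ is dynamically convex, then under (H1)
\[
0\leq\mu^-(\tilde\ga)+n\leq m\big(\mu^-(\Ga)+n\big)-(m-1)h\leq-(m-1)h.
\]
Hence $h=0$ and $\mu^-(\tilde\ga)=\mu^-(\Ga)=-n$. The spectrum of a symplectic matrix is invariant under inversion, so $\ga$ and $\tilde\ga$ are elliptic. Under (H2), the second inequality of Theorem \ref{thm:linear} gives $h=0$ and $\mu^+(\tilde\ga)=\mu^+(\Ga)=n$ in the same way.

For Theorem B, take $G$ trivial and use the same inequalities with $k$ and $\ga^k$ in place of $m$ and $\tilde\ga$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:orbit}}
After multiplying $\alpha$ by a constant, we have $\alpha=f\beta$ with $c<f<1$ for some $c>0$. Assume for now that $\alpha$ is non-degenerate. Set
\[
(D,D',X)=(N_\infty,N_0,X_\infty)\ \text{ in case (i)},\qquad
(D,D',X)=(N_0,N_\infty,X_0)\ \text{ in case (ii)}.
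\]
In case (ii), \eqref{eq:area} and \eqref{eq:base} show that a sphere in the class $B$ has area $(1-c)\,B\cdot N_\infty$. This, and \eqref{eq:area} in case (i), give the integrality property:
\begin{equation}\label{eq:integer}
\text{every smooth sphere in }P\setminus D'\text{ has integer $\Om$-area.}
\end{equation}

By Baire's theorem, we can fix $J\in\J$ such that (F4) holds and every $J_k$ is regular for all the spaces in (F2) with $V=U$. On a moduli space of curves that meet $D$ once, the intersection point defines a smooth map $\ev$ to $D$. Its image has measure zero if the space has dimension less than $2n$.

\subsubsection{Spheres through a generic point}

\begin{proposition}\label{prop:spheres}
For each $k$, almost every point of $D$ lies on a $J_k$-holomorphic sphere in the class $F$. Such a sphere meets each section exactly once, transversally.
\end{proposition}

\begin{proof}
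A sphere in the class $B$ has area $\om(\pi_*B)$ if it lies in $N_\infty$, and $c\,\om(\pi_*B)$ if it lies in $N_0$. Thus a sphere in the class $F$ lies in neither section, and (F1) gives the second assertion. These spheres are simple, and their expected dimension is $2n$.

Consider a holomorphic sphere, in a class $B$, that lies in neither section and maps exactly $l$ points to $N_0$. Call it \emph{exceptional} if
\[
B\cdot N_\infty=1,\qquad\om(\pi_*B)<0,\qquad c_1(\pi_*B)\leq-l.
\]
This can happen only in case (i). Exceptional spheres are simple and, by \eqref{eq:base}, meet both sections. We record their multiplicities along $N_0$, which add up to $B\cdot N_0$. By \eqref{eq:c1}, they then belong to countably many of the spaces in (F2), each of expected dimension
\[
2n-2+2l+2c_1(\pi_*B)\leq2n-2.
\]

For $\Jst$, the projection $\pi$ is holomorphic. So there are no exceptional spheres, and the spheres in the class $F$ are the fibers. The fibers are regular: the linearized Cauchy--Riemann operator restricts to the standard one on $T\CP^1$ and induces the standard one on the trivial normal bundle, and both are surjective.

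The structure $J_k$ is regular for both kinds of spheres, since they cross $U$. Join $\Jst$ to $J_k$ by a generic path as in (F2), with $V=P\setminus K$. Over this path, the spheres in the class $F$ form a $(2n+1)$-manifold $\M$ with boundary, and the exceptional spheres form manifolds of dimension at most $2n-1$. By Sard's theorem, almost every $p\in D$ lies on no exceptional sphere and is a regular value of $\ev$ on $\M$ and on $\partial\M$. For such $p$, the $1$-manifold $\ev^{-1}(p)\subset\M$ has exactly one boundary point over $\Jst$. If it is compact, it has another one over $J_k$, and we are done.

By Gromov compactness, it remains to exclude a limit of spheres $w_i\in\ev^{-1}(p)$ with more than one non-constant component. In case (ii) there is none, since the area of every sphere is a multiple of $\Om(F)=1-c$.

In case (i), no non-constant component lies in $N_\infty$, where its area would be at least $1$. Hence exactly one of them, say $w$, meets $N_\infty$. It does so once, at $p$. Any other non-constant component has, by \eqref{eq:area}, negative intersection number with $N_0$. By (F1) it lies in $N_0$, so its projection to $N$ has $\om>0$ and $c_1\geq2$.

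Suppose that there are $b\geq1$ such components, and that $w$ maps $l$ points to $N_0$. Away from the nodes, reparametrizations of the $w_i$ converge to $w$. Since intersections persist and $w_i$ meets $N_0$ only once, at least $l-1$ of these $l$ points are nodes. By stability, the branch attached at each node contains a non-constant component. Thus $b\geq l-1$. As $\pi_*F=0$, we get
\[
\om(\pi_*[w])<0\qquad\text{and}\qquad c_1(\pi_*[w])\leq-2b\leq-b-1\leq-l.
\]
So $w$ is an exceptional sphere through $p$, contrary to the choice of $p$.
\end{proof}

\subsubsection{The limit through the point}\label{sec:limit}
Choose $p\in D$ for which Proposition \ref{prop:spheres} provides a sphere $u_k$ for every $k$. A finite energy sphere in $X$ that has a non-removable puncture and meets $D$ once is simple and crosses $U$. By (F4), after discarding another set of measure zero, we may assume that
\begin{equation}\label{eq:generic}
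\text{every such punctured sphere through $p$ has index at least }2n.
\end{equation}

Parametrize $u_k\colon\C\cup\{\infty\}\to P$ so that
\[
u_k(0)=p,\qquad u_k(\infty)\in D',\qquad\int_{|z|<1}u_k^*\Om=\hbar/2.
\]
By Lemma \ref{lem:bubble}, there are a subsequence and a finite set $E\subset\C\setminus\{0\}$ such that area at least $\hbar$ concentrates at each point of $E$, while $|du_k|_{g_k}$ is locally uniformly bounded on $\C\setminus E$. Since $u_k(0)=p$, a further subsequence converges in $C^\infty_{\mathrm{loc}}$ to a holomorphic map of finite energy
\[
v\colon\C\setminus E\to X,\qquad v(0)=p.
\]
For $z\in E\cup\{\infty\}$, take a small circle around $z$ and let $\Delta_z$ be the disk that it bounds \emph{in $\C$}. For large $k$, the disk $u_k|_{\Delta_z}$ avoids $D'$ and has area in $[\hbar/2,1-c]$.

\emph{No puncture of $v$ is removable.} If $z$ were removable, we could make the loop $u_k|_{\partial\Delta_z}$ arbitrarily short, at a definite distance from $D'$. Capping $u_k|_{\Delta_z}$ with a small disk would give a sphere in $P\setminus D'$ with area strictly between $0$ and $1$. This contradicts \eqref{eq:integer}.

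In particular, $v$ is not contained in $D$. Each $u_k$ meets $D$ once, so by (F1) the same is true of $v$. Now \eqref{eq:generic} gives $\ind(v)\geq2n$.

\subsubsection{The asymptotic orbits}
By (F3), $v$ is asymptotic at each $z\in E\cup\{\infty\}$ to a closed orbit $\ga_z$. Take the circles close to the punctures, and then $k$ large. The loop $u_k|_{\partial\Delta_z}$ lies in $C$, and its projection to $M$ is $C^1$-close to $\ga_z$ or to its reverse. We draw three conclusions from the sphere $u_k$, which maps $\C\setminus\{0\}$ into $W$.

\smallskip\noindent\emph{Homotopy classes.} For $z\in E$, the disk $u_k|_{\Delta_z}$ lies in $W$, so $\ga_z$ is contractible in $M$. Moreover $\int_{\partial\Delta_z}u_k^*\eta>0$ by \eqref{eq:area}, so $z$ is a negative puncture. Thus $E=\emptyset$ in case (ii).

The loop $u_k|_{\partial\Delta_\infty}$ is homotopic in $W$ to a meridian of $D$. In case (i) these two loops represent the reverses of $\ga_\infty$ and $\vr$. In case (ii) they represent $\ga_\infty$ and $\vr$. Either way, $\ga_\infty$ is in the class $a$.

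\smallskip\noindent\emph{Periods.} Formula \eqref{eq:area} gives $|\int_{\partial\Delta_z}u_k^*\eta|\leq1$ for every puncture. Since $\eta=e^s\alpha$, all the $\ga_z$ have period at most $e^\delta<2$.

\smallskip\noindent\emph{Indices.} Trivialize $(\pi\circ u_k)^*TN$ over $\C$. This induces a trivialization $\Phi$ of $\xi$ along the asymptotic orbits. It is the disk trivialization for $z\in E$ and the fiber trivialization for $z=\infty$.

We compute $c_1^\Phi(v^*TX)$ on the restriction of $u_k$ to $\Delta_\infty\setminus\bigcup_{z\in E}\operatorname{int}\Delta_z$. On $C$, interpolation between $\alpha$ and $\beta$ deforms the splitting $\xi\oplus\langle\partial_t,R_\alpha\rangle$ into $\pi^*TN\oplus\ker d\pi$, with the second summand framed by the radial field. The first summand contributes $0$, by the choice of $\Phi$. The second contributes $1$, from the zero of the radial field on $D$. So $c_1^\Phi(v^*TX)=1$, and (F4) yields
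\begin{align*}
2n\leq\ind(v)&=n-\mu(\ga_\infty)-\sum_{z\in E}\big(\mu_\disk(\ga_z)+n-2\big)&&\text{in case (i)},\\
2n\leq\ind(v)&=n+\mu(\ga_\infty)&&\text{in case (ii)}.
\end{align*}

We have found an orbit $\ga_\infty$ in the class $a$ of period less than $2$. In case (ii) it has $\mu(\ga_\infty)\geq n$. In case (i) it has $\mu(\ga_\infty)\leq-n$, provided that the contractible orbits of period less than $2$ have $\mu_\disk\geq2-n$.

\subsubsection{Degenerate forms}
For general $\alpha$, choose non-degenerate forms $\alpha_i=f_i\beta$ converging to $\alpha$ in $C^\infty$, with $c<f_i<1$. Suppose that the contractible orbits of $\alpha$ have $\mu^-_\disk\geq2-n$. Then, for large $i$, those of $\alpha_i$ with period less than $2$ have $\mu_\disk\geq2-n$, since otherwise a limit of them would contradict \eqref{eq:semi}.

In every case, the orbits just found for the $\alpha_i$ have period less than $2$. A subsequence converges to a closed orbit of $\alpha$ in the class $a$, and \eqref{eq:semi} gives the asserted bounds on its index. \qed

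\subsection{Proof of Theorem \ref{thm:linear}}
Inequalities of this kind belong to the iteration theory of Liu and Long \cite{LL,Lon}. Here is a direct argument.

Suppose first that the eigenvalues of $\Ga(1)$ are simple and that none is a $k$-th root of unity. Then $\Ga(1)$ is symplectically conjugate to the direct sum of a matrix with no eigenvalue on the unit circle and $n-h$ plane rotations, by angles $2\pi\theta_j$ with $0<\theta_j<1$. Up to conjugation and homotopy, $\Ga$ is therefore a loop times the direct sum of a path ending at the first matrix and the paths $e^{2\pi i\theta_jt}$. The loop and the first summand contribute some integer $d$ to $\mu(\Ga)$, and $kd$ to $\mu(\Ga^k)$. Hence $\mu(\Ga)=d+n-h$ and
\[
\mu(\Ga^k)=kd+\sum_{j=1}^{n-h}\big(2\lfloor k\theta_j\rfloor+1\big)\leq kd+(2k-1)(n-h)=k\mu(\Ga)+(k-1)(n-h).
\]
This is the first inequality for such paths.

These paths are dense, and $\mu$ is locally constant on non-degenerate paths. So any $\Ga$ can be approximated by such a path $\Ga'$ with $\mu(\Ga')=\mu^-(\Ga)$. If $\Ga'$ is close enough, then $\mu((\Ga')^k)\geq\mu^-(\Ga^k)$, and $\Ga'(1)$ has at least $h$ eigenvalues of modulus greater than one. The first inequality for $\Ga$ follows. The second is the first applied to $\Ga^{-1}$. \qed

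\end{document}
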